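\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\map}{\dasharrow}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\grass}{\operatorname{Grass}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
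\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bire}{\stackrel{\rm bir}{\sim}}

\begin{document}

\title[Twisted moduli of pointed curves]{Rationality of twisted moduli spaces of pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 2$, we show that the twisted forms of $M_{g,n}$ whose stable rationality was proved by Florence, Hoffmann and Reichstein are rational, over every field.
\end{abstract}

\maketitle

Let $E$ be an \'etale algebra of degree $n$ over a field $k$. Twisting the moduli space $M_{g,n}$ by the corresponding $S_n$-torsor gives a $k$-variety $M_{g,E}$. It parametrizes smooth curves $C$ of genus $g$, together with an embedding $\spec E\hookrightarrow C$.

For $(g,n)=(0,5)$ we get open subsets of quintic del~Pezzo surfaces. These are rational by a theorem of Enriques and Swinnerton-Dyer \cite{sd}.
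Florence and Reichstein \cite{fr} proved that $M_{0,E}$ is rational for every odd $n\geq 5$ if $k$ is infinite of characteristic $\neq 2$; finite fields are treated in \cite{htz}. They also showed that $M_{0,E}$ need not be stably rational for even $n\geq 6$, and asked what happens in positive genus.

Florence, Hoffmann and Reichstein \cite{fhr} proved that, in characteristic $\neq 2$, every $M_{g,E}$ is {\it stably} rational if $g=1$ and $n=3,4$, if $g=2$ and $n=2,3$, or if $g=3,4,5$ and $1\leq n\leq 14, 9, 12$, respectively. For $g\geq 2$ in this range, the untwisted $M_{g,n}$ is rational over $\mathbb C$ by Casnati and Fontanari \cite{cf}.

\smallskip
We prove rationality in all the cases of \cite{fhr} where there is something to twist, that is, for $n\geq 2$. We also get further cases in genus 2, 4 and 6.

\begin{thm}\label{main.thm}
Let $k$ be a field and $E$ an \'etale $k$-algebra of degree $n\geq 2$. Then $M_{g,E}$ is rational over $k$ in each of the following cases.
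\begin{enumerate}
\item $g=1$ and $n=3,4$.
\item $g=2$ and $n\leq 11$.
\item $g=3$ and $n\leq 14$.
\item $g=4$ and either $n\leq 9$ or $n=11,13,15$.
\item $g=5$ and $n\leq 12$.
\item $g=6$, $n\leq 13$ and $k$ has characteristic $0$.
\end{enumerate}
\end{thm}

For $2\leq g\leq 5$ we deduce this from a statement about configurations of jets. Fix a vector space $U$ of dimension $r\geq 2$, and set $G:=\PGL(U)$. Let $\bP\cong \p^{r-1}$ be the projective space whose linear forms are $U$. Let $J_m$ be the variety of curvilinear subschemes of $\bP$ of length $m$ that are supported at one point; see Definition~\ref{jet.defn}. We use the flag varieties
$$
F_1:=\{U_1\subset U\}\qtq{and} F_2:=\{U_1\subset U_2\subset U\},\qtq{where} \dim U_i=i.
$$
Their dimensions are $r-1$ and $2r-3$. For a quasi-projective $k$-variety $W$, we write $W^E$ for the Weil restriction $\Re_{E/k}(W_E)$. This is the twist of $W^n$ by $E$.

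\begin{thm}\label{conf.thm}
Let $k$ be a field and $E$ an \'etale $k$-algebra of degree $n\geq 2$. On each of the following varieties, $G$ acts generically freely and the quotient is rational over $k$.
\begin{enumerate}
\item $J_m^E\times F_1$, if $n\geq r$.
\item $J_m^E\times F_2$, if $mn\geq r$.
\item $\bP^E$, if $r$ is a prime, $r\nmid n$, $n>2r$, and $n\equiv 1$ or $2 \bmod r$.
\end{enumerate}
\end{thm}

\begin{rems}\label{main.rems}{\ }

(\ref{main.rems}.1) As in \cite{cf, fhr}, we fiber the space of pointed canonical curves over the configurations of marked points. If there are few points, we record jets of the curve at them, to get a free action. The base of the fibration need not be stably rational, but the fiber contains a rational factor, which we trade for $F_1$ or $F_2$. This use of a rational factor to make Amitsur's stable equivalences \cite{ami} birational is the one in \cite[13]{kol}.

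(\ref{main.rems}.2) The factors $F_i$ cannot be omitted in general. For $r=2$, the quotient of $\bP^E$ is $M_{0,E}$, and \cite{fr} gives counterexamples.

(\ref{main.rems}.3) Over infinite fields, (\ref{conf.thm}.3) is a case of the work of Florence \cite{flo}; see also \cite[Sec.3]{htz}. We give a proof that applies to all fields.

(\ref{main.rems}.4) In the language of \cite{kt}, Theorem~\ref{main.thm} implies that the $S_n$-action on $M_{g,n}$ is coarsely linearizable in the cases listed.
\end{rems}

In genus 6 the rational factor runs out 2 steps before stable rationality does.

\begin{ques}\label{six.ques}
Is $M_{6,E}$ rational for every $E$ of degree $14$ or $15$?
\end{ques}

{\it What we know.} In characteristic 0, the product $M_{6,E}\times \p^{n-13}$ is rational in both cases; see Paragraph~\ref{g6.say}.

\subsection*{Background on quotients and jets}{\ }

Varieties are geometrically integral. The symbol $\p^*$ stands for a projective space whose dimension is determined by the context. If $W$ is rational, then so is $W^E$. By \cite{sd}, a smooth quintic del~Pezzo surface over any field is rational.

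\begin{defn}[Quotients]\label{quot.defn}
Let a smooth linear algebraic group $\Gamma$ act on a variety $X$. We write $X/\Gamma$ for any variety whose function field is the field of invariants.

The action is {\it generically free} if the stabilizer group schemes are trivial on a dense open subset. Then a dense, invariant open subset of $X$ is a $\Gamma$-torsor over a model of $X/\Gamma$; see \cite[Thm.4.7]{bf}. Hence equivariant vector bundles, and equivariant torsors under them, descend to an open subset of $X/\Gamma$, where they are generically trivial.
\end{defn}

\begin{defn}[Weights]\label{weight.defn}
Let $X$ be a $G$-variety. A {\it bundle of weight $w$} is a $\GL(U)$-linearized vector bundle $\cV$ on a dense, invariant open subset of $X$, on which a scalar $\lambda$ acts by $\lambda^w$. We write $\grass(j,\cV)$ for the bundle of $j$-dimensional subspaces, and $\p(\cV):=\grass(1,\cV)$.

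If the action is generically free, then the generic fiber of $(X\times F_1)/G\map X/G$ is a Severi--Brauer variety over $K:=k(X/G)$. Its class is denoted by $\alpha_X\in \br(K)$.
\end{defn}

The next lemma is standard; compare \cite{ks}.

\begin{lem}\label{weight.lem}
Let $X$ be a generically free $G$-variety, and $\cV,\cW$ bundles of weight $w$.
\begin{enumerate}
\item The generic fiber of $\p(\cV)/G\map X/G$ is a Severi--Brauer variety of class $w\alpha_X$. Thus $\ind(\alpha_X)$ divides the rank of every bundle of weight $1$.
\item If $\alpha_X=0$, then $\grass(j,\cV)/G$ and $(X\times F_i)/G$ are birational to $X/G\times \p^*$.
\item If $\dim X/G>0$, then every dense, invariant open subset of the total space of $\Hom(\cV,\cW)$ contains an equivariant rational section.
\end{enumerate}
\end{lem}

Proof. Tensoring $\cV$ with a power of $U$ or $U^*$ gives a bundle of weight 0, which descends. This proves (1). If $\alpha_X=0$ then the $G$-torsor is trivial over $K$, giving (2). Finally, $\Hom(\cV,\cW)$ descends to a $K$-vector space, and $K$ is infinite in (3). \qed

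\medskip

On $\bP^n$, the bundle with fibers $\oplus_i\cO(1)|_{p_i}$ has weight 1 and rank $n$. Let $\cL$ be its twist on $\bP^E$. Since $U$ also has weight 1, we get that
$$
\ind(\alpha_X)\mid \gcd(n,r)\qtq{if there is an equivariant map} X\to \bP^E.
\eqno{(\ref{weight.lem}.4)}
$$
Similarly, the line bundle $U_1$ shows that $\alpha_X=0$ if $X$ maps equivariantly to $F_1$.

The first 2 parts of the following lemma go back to \cite{roq}; see also \cite[Lem.6 and (3.3)]{kol}. The third is \cite[Prop.17]{kol}.

\begin{lem}\label{sb.lem}
Let $B$ be a Severi--Brauer variety of index $h$ over a field $K$.
\begin{enumerate}
\item $B\bire B^{\rm min}\times \p^{\dim B+1-h}$, where $B^{\rm min}$ is the Severi--Brauer variety of dimension $h-1$ in the class of $B$.
\item $B$ is birational to its dual $B^\vee$.
\item If $K'/K$ is a separable field extension whose degree is less than $\dim B+1$ and prime to it, then $\Re_{K'/K}(B_{K'})\bire B\times \p^*$. \qed
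\end{enumerate}
\end{lem}

\begin{lem}[Exchange]\label{exch.lem}
Let $X$ be a generically free $G$-variety, and $\cV$ a bundle of weight $w$ and rank $N$. Assume that
\begin{enumerate}
\item either $\gcd(w,r)=1$ and $N\geq \ind(\alpha_X)+\dim F_i$,
\item or $w\equiv 1\bmod r$, $N\geq r$ and $i=1$.
\end{enumerate}
Then $\p(\cV)/G\bire (X\times F_i)/G\times \p^*$.
\end{lem}

Proof. Let $B$ and $\Phi$ be the generic fibers of $\p(\cV)/G$ and $(X\times F_i)/G$ over $X/G$. Note that $r\alpha_X=0$. In case (2), $B$ and $\Phi$ are Severi--Brauer varieties of the same class, and (\ref{sb.lem}.1) applies.

In case (1), the classes $w\alpha_X$ and $\alpha_X$ generate the same subgroup, so they have the same splitting fields and the same index $h$. Both split over the function fields of $B^{\rm min}$ and of $\Phi$. Therefore
$$
B^{\rm min}\times \p^{\dim \Phi}\bire B^{\rm min}\times \Phi\bire \p^{h-1}\times \Phi.
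$$
We conclude by (\ref{sb.lem}.1), since $N-h\geq \dim \Phi$. \qed

\begin{defn}[Jets]\label{jet.defn}
An $S$-point of $J_m$ consists of a section $p$ of $\bP_S$ and a closed subscheme $Z\subset \bP_S$ containing it, such that, locally on $S$,
$$
(Z,p)\cong \bigl(\spec \cO_S[t]/(t^m),\ (t=0)\bigr).
$$
Choose affine coordinates $x_1,\dots,x_{r-1}$ on $\bP$. The jets that embed into the $x_1$-axis can be written uniquely as
$$
(x_1-\theta)^m=0,\quad x_j=\phi_j(x_1)\quad (j\geq 2), \qtq{where} \deg\phi_j<m.
$$
These charts show that $J_m$ is smooth, irreducible and rational, and that the fibers of $J_m\to \bP$ are rational. If $m=1$ or $r=2$, then $J_m=\bP$.
\end{defn}

\begin{lem}\label{free.lem}
The $G$-action on $J_m^n$ is generically free in the following cases.
\begin{enumerate}
\item $n>r$.
\item $m=2$ and $n\geq r-1\geq 3$.
\item $m=3$, $n=3$ and $r=5$.
\item $m=4$, $n\geq 2$ and $r=3,5$.
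\end{enumerate}
For $m=3$, $n=2$ and $r=4$, the action is generically free on the $\p^3$-bundle that parametrizes a general pair of jets and a quadric containing them.
\end{lem}

Proof. We work over $\bar k$. Let $(Z_i,p_i)$ be general jets, and $\gamma$ a point of their stabilizer with values in any $\bar k$-algebra. It preserves the subscheme of $Z_i$ of each length $j\leq m$, and its linear span. Case (1) is clear.

In case (2), take the span of $p_1,\dots,p_{r-1}$ as the hyperplane at infinity, with $p_i$ on the $i$th coordinate axis. Then $\gamma$ has the form $x_j\mapsto a_jx_j+b_j$. The line spanned by $Z_i$ is $(x_j=c_{ij}: j\neq i)$. For each $j$ there are at least 2 distinct constants $c_{ij}$, and $x_j\mapsto a_jx_j+b_j$ fixes them. So $\gamma=1$.

In case (3), the planes spanned by $Z_i$ and $Z_j$ meet in a point $q_{ij}$, and $\gamma$ fixes the 6 points $p_i,q_{ij}$. Any 6 points in linearly general position arise this way. So, for general jets, these 6 points are in linearly general position, and $\gamma=1$.

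In the remaining cases $m\geq r-1$. Thus $Z_1,Z_2$ determine opposite complete flags, and $\gamma=\operatorname{diag}(\lambda_0,\dots,\lambda_{r-1})$ in the corresponding homogeneous coordinates. In case (4) with $r=5$, the jet $Z_1$ is given in the chart $x_0=1$ by
$$
x_1^4=0,\quad x_2=ax_1^2+bx_1^3,\quad x_3=cx_1^3,\quad x_4=0,\qtq{where} abc\neq 0.
$$
This forces $\lambda_0=\lambda_1=\lambda_2=\lambda_3$, and $Z_2$ gives $\lambda_1=\lambda_2=\lambda_3=\lambda_4$. For $r=3$, the first 2 equations give $\lambda_0=\lambda_1=\lambda_2$.

For the last claim, the jets are
$$
Z_1=(x_1^3=x_3=x_0x_2-ax_1^2=0)\qtq{and} Z_2=(x_2^3=x_0=x_1x_3-bx_2^2=0)
$$
in the charts $x_0\neq 0$ and $x_3\neq 0$, where $ab\neq 0$. Hence $\gamma=\operatorname{diag}(1,\lambda,\lambda^2,\lambda^3)$. The quadrics through them are spanned by $x_0x_2-ax_1^2$, $x_0x_3$, $x_1x_2$ and $x_1x_3-bx_2^2$. These have weights $2,3,3,4$, so fixing a general quadric forces $\lambda=1$. \qed

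\subsection*{Proof of Theorem~\ref{conf.thm} $\Rightarrow$ Theorem~\ref{main.thm}}{\ }

\begin{say}[Choice of the jets]\label{choice.say}
Let $2\leq g\leq 5$, and assume that $n\leq 11,14,9,12$, respectively. Set $r:=g$. Define $d$ and $m$ by the following table, where the last 5 columns give $m$.
$$
\begin{array}{c|c|ccccc}
g & d & n=2 & n=3 & n=4 & n=5 & n\geq 6\\ \hline
2 & 6 & 3 & 2 & 2 & 2 & 1\\
3 & 4 & 4 & 4 & 1 & 1 & 1\\
4 & 2 & 3 & 2 & 2 & 1 & 1\\
5 & 2 & 4 & 3 & 2 & 2 & 1
\end{array}
$$
Set $\ell:=mn$ and $X:=J_m^E$.

Let $C$ be a smooth curve of genus $g$ over $\bar k$, and $p_1,\dots,p_n\in C$ general points. With $Z:=m\sum p_i$, we claim that
$$
H^0(C,\omega_C^d)\to H^0(Z,\omega_C^d|_Z)\qtq{is surjective.}
\eqno{(\ref{choice.say}.1)}
$$
By Serre duality, it suffices to show that the class $Z-(d-1)K_C$ is not effective. Its degree is $e=\ell-(d-1)(2g-2)$, and the table gives $e<\min\{n,g\}$ in every case. Multiplication by $m$ is finite on the Jacobian. So, as the $p_i$ vary, these classes fill a variety of dimension $\min\{n,g\}$. The effective classes form a set of dimension at most $e$, which is empty if $e<0$. This proves the claim.
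\end{say}

\begin{say}[Canonical curves]\label{can.say}
For $g=3,4,5$, a general curve has no automorphisms, and its canonical model in $\bP$ is a complete intersection of type $(4)$, $(2,3)$ or $(2,2,2)$.

Consider the open subset of $J_m^n$ where the jets are disjoint, and their union $Z$ imposes independent conditions on forms of degree $d$. It then does so in every degree $j\geq d$. The forms of degree $j$ that vanish on $Z$ give a bundle $\cI_j$ of weight $j$. Set
$$
Y:=\left\{
\begin{array}{ll}
\p(\cI_4) & \mbox{if } g=3,\\
\p\bigl(\cI_3/(Q\cdot U)\bigr),\mbox{ as a bundle over } \p(\cI_2)\ni Q, & \mbox{if } g=4,\\
\grass(3,\cI_2) & \mbox{if } g=5.
\end{array}
\right.
$$
Let $Y^\circ\subset Y$ be the open subset where the equations define a smooth complete intersection $C$. A jet of length $m$ on $C$ supported at $p$ equals $mp$, and this also holds in families. So $Y^\circ$ is an open subset of the variety of $n$-pointed canonical curves in $\bP$. Complete intersections are projectively normal, hence $Y^\circ$ is nonempty by (\ref{choice.say}.1). Therefore a dense open subset of $Y$ is a $G$-torsor over a dense open subset of $M_{g,n}$.

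All of this is $S_n$-equivariant. From now on, $Y$ and $\cI_j$ denote the twists by $E$. They live over $X=J_m^E$, and
$$
M_{g,E}\bire Y/G.
\eqno{(\ref{can.say}.1)}
$$
By Lemma~\ref{free.lem}, the action on $X$ is generically free, except when $(g,n)=(4,2)$. In that case it is generically free on $\p(\cI_2)$.
\end{say}

\begin{say}[Genus 3]\label{g3.say}
The bundle $\cI_4$ has rank $15-\ell$ and weight $4\equiv 1\bmod 3$.

If $n=2$, the rank is 7, and $\alpha_X=0$ by (\ref{weight.lem}.4). Since $\dim F_2=3$, we can use (\ref{exch.lem}.1) and then (\ref{conf.thm}.2).

If $3\leq n\leq 12$, the rank is at least 3. We use (\ref{exch.lem}.2) and then (\ref{conf.thm}.1).

If $n=13,14$, then $X=\bP^E$ and $\alpha_X=0$. We use (\ref{weight.lem}.2) and then (\ref{conf.thm}.3).
\end{say}

\begin{say}[Genus 4]\label{g4.say}
Assume first that $n\leq 9$, and set $X':=\p(\cI_2)$. The bundle $\cI_3/(Q\cdot U)$ on $X'$ has weight 3 and rank $N=16-\ell$.

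If $n=2,3$, then $N=10$, $\ind(\alpha_{X'})\leq 2$ and $\dim F_2=5$; set $F:=F_2$. If $4\leq n\leq 9$, then $N\geq 7$, $\ind(\alpha_{X'})\leq 4$ and $\dim F_1=3$; set $F:=F_1$. In both cases (\ref{exch.lem}.1) applies. By Theorem~\ref{conf.thm}, the action on $X\times F$ is generically free with rational quotient, and $\alpha_{X\times F}=0$. Using (\ref{weight.lem}.2), we get that
$$
M_{4,E}\bire (X'\times F)/G\times \p^*\bire (X\times F)/G\times \p^*
$$
is rational.

Now let $n=11,13,15$. A general curve $C$ of genus 4 is a curve of bidegree $(3,3)$ on $S:=\p^1\times \p^1$, uniquely up to $\Gamma:=\aut(S)$. The $(3,3)$-forms restrict to a 15-dimensional space on $C$, so $n$ general points of $C$ impose independent conditions on them. Thus $M_{4,E}$ is birational to the quotient by $\Gamma$ of a $\p^{15-n}$-bundle over $S^E$.

The action on $S^E$ is generically free, and $S^E/\Gamma$ is birational to the symmetric square of $(\p^1)^E/\PGL_2$. This is rational by (\ref{conf.thm}.3), since symmetric powers of rational varieties are rational \cite{mat}. The generic fiber of $M_{4,E}\map S^E/\Gamma$ is a twisted linear subvariety of a form of $|\cO_S(3,3)|\cong\p^{15}$. Its index divides both $16$ and $16-n$, so it is a projective space.
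\end{say}

\begin{say}[Genus 5]\label{g5.say}
The bundle $\cI_2$ has rank $15-\ell$. If $5\nmid n$, then $\alpha_X=0$, and (\ref{weight.lem}.2) gives
$$
M_{5,E}\bire X/G\times \p^{3(12-\ell)}\qtq{and} (X\times F_2)/G\bire X/G\times \p^7.
$$
If also $n\leq 9$, then $\ell\leq 9$ and (\ref{conf.thm}.2) finishes the proof. For $n=11,12$ we use (\ref{conf.thm}.3).

It remains to treat $n=5,10$, where $\ell=10$. The Pl\"ucker embedding is
$$
Y=\grass(2,\cI_2^*)\subset \p(\cV),\qtq{where} \cV:=\wedge^2\cI_2^*\otimes \det U.
$$
Here $\cV$ has rank 10 and weight $-4+5=1$.

Call a linear map $\pi$ from a fiber of $\cV$ to $U$ {\it good} if it is surjective and, for a general line $U_1\subset U$, the 5-plane $\p\bigl(\pi^{-1}(U_1)\bigr)$ meets the Grassmannian in a smooth surface. This is an invariant open condition. By Bertini's theorem, $\grass(2,5)\subset \p^9$ has smooth linear sections of codimension 4, so good maps exist. By (\ref{weight.lem}.3), there is an equivariant $\pi:\cV\map U$ that is good at the generic point of $X$.

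Linear projection by $\pi$ gives a map $Y/G\map (X\times F_1)/G$. Its generic fiber is a dense open subset of a smooth quintic del~Pezzo surface, so it is rational. The target is rational by (\ref{conf.thm}.1).
\end{say}

\begin{say}[Genus 2]\label{g2.say}
Here $\bP\cong \p^1$ and $X=\bP^E$. In any characteristic, a curve $C$ of genus 2 is given in the total space of $\cO_{\bP}(3)$ by an equation
$$
y^2+hy+f=0,\qtq{where} h\in S^3U,\ f\in S^6U.
$$
The isomorphisms come from the group $\Gamma$ of automorphisms of this total space generated by $\GL(U)$ and by $y\mapsto \lambda y+c$ for $c\in S^3U$. Note that $H^0(C,\omega_C^6)=S^6U\oplus yS^3U$.

For general marked points, $Z=m\sum p_i$ embeds into $\bP$, and $y$ restricts to a section $\eta\in H^0\bigl(\cO_Z(3)\bigr)$. Given $(Z,\eta)$, the possible curves are the solutions $(h,f)$ of
$$
(h\eta+f)|_Z=-\eta^2.
$$
By (\ref{choice.say}.1), this makes the variety of pointed equations birational to an equivariant bundle of affine spaces over the variety of pairs $(Z,\eta)$. By Definition~\ref{quot.defn}, it is enough to show that $\Gamma$ acts generically freely on the twist of the latter, with rational quotient.

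The maps $y\mapsto \lambda y+c$ act freely where $\eta\notin S^3U$. The quotient is $\p(\cV)$, where
$$
\cV:=H^0\bigl(\cO_Z(3)\bigr)/S^3U\cong H^1\bigl(\bP,\cO_{\bP}(3)(-Z)\bigr)
$$
is a bundle on $X$ of weight 3 and rank $\ell-4\geq 2$. We are left with the action of $G$ on $\p(\cV)$.

If $n\geq 3$, the action on $X$ is generically free, and we use (\ref{exch.lem}.2) and (\ref{conf.thm}.1). If $n=2$, then $\ell=6$. By Serre duality, each fiber of $\cV$ is dual to the space of sections of a line bundle of degree 1 on $\bP$. So $\p(\cV)\cong X\times F_1$ equivariantly, and (\ref{conf.thm}.1) applies directly.
\end{say}

The last 2 cases do not need Theorem~\ref{conf.thm}.

\begin{say}[Genus 6]\label{g6.say}
Let $S:=\overline{M}_{0,5}$ be the split quintic del~Pezzo surface, and assume that $n\leq 15$. In characteristic 0, the natural map $|{-2K_S}|/S_5\map M_6$ is birational \cite{sb}. Since $h^0(S,-2K_S)=16$, general points $p_1,\dots,p_n$ of a smooth member impose independent conditions on $|{-2K_S}|$. The sections that vanish at them form an $S_5$-equivariant vector bundle of rank $16-n$. Hence
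$$
M_{6,E}\bire S^E/S_5\times \p^{15-n}.
\eqno{(\ref{g6.say}.1)}
$$

Consider the 2 projections of $(S^E\times S)/S_5$. The generic fiber over $S^E/S_5$ is a quintic del~Pezzo surface. The generic fiber over $S/S_5$ is a Weil restriction of such a surface. Thus both are rational, and
$$
S^E/S_5\times \p^2\bire S/S_5\times \p^{2n}.
\eqno{(\ref{g6.say}.2)}
$$
The surface $S/S_5$ is birational to the moduli space of binary quintics. Its function field is generated by $I_8/I_4^2$ and $I_{12}/I_4^3$, where the $I_j$ are the classical invariants. So $M_{6,E}$ is rational for $n\leq 13$, and $M_{6,E}\times \p^{n-13}$ is rational for $n=14,15$.
\end{say}

\begin{say}[Genus 1]\label{g1.say}
The divisor $D=\sum p_i$ embeds $C$ into $\p^{n-1}$, as a cubic for $n=3$ and as an intersection of 2 quadrics for $n=4$. Let $d$ be the degree of the equations. The hyperplane section $D$ consists of $n$ points in linearly general position in $\p^{n-2}$. So the hyperplane is canonically $\p(V)$, where $V:=E/k$, and $D$ is given by the primitive idempotents of $E_{\bar k}$.

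Take this hyperplane to be at infinity, and let $W\subset S^dV^*$ be the space of equations of $D$. Then the affine part of $C$ is defined in $V$ by
$$
w+\phi_1(w)+\cdots+\phi_d(w)=0\quad (w\in W),\qtq{where} \phi_j\in \Hom(W,S^{d-j}V^*).
$$
Thus $M_{1,E}$ is birational to the space of all $(\phi_1,\dots,\phi_d)$, modulo translations and dilations of $V$.

Translation by $v$ adds the directional derivative $\partial_v|_W$ to $\phi_1$. Over $\bar k$, the space $W$ is spanned by $xy(x-y)$, or by $x(y-z)$ and $y(x-z)$. This shows that $v\mapsto \partial_v|_W$ is injective, in every characteristic. Choose a complement $N$ to its image. Each orbit of the translations has a unique representative with $\phi_1\in N$. Dilations act on $\phi_j$ with weight $j$. So $M_{1,E}$ is birational to $\p(1,2,2,3)$ for $n=3$, and to $\p(1,1,1,2,2)$ for $n=4$. \qed
\end{say}

\subsection*{Elementary transformations}{\ }

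If $E$ has a generator, we can view $\bP^E$ as a space of elementary transformations of a vector bundle on $\p^1$. This replaces $r$ by the remainder of $n$ modulo $r$.

Let $E=k[t]/(f)$, and write $n=ar+s$, where $0<s<r$ and $a\geq 2$. Let $U'$ be a vector space of dimension $s$, and $\bP'\cong\p^{s-1}$ the projective space with linear forms $U'$. The fibers of the bundle $\cL$ on $(\bP')^E$ are free $E$-modules of rank 1, and $U'$ maps to them. Set
$$
\cN:=\cL/(U'+tU').
$$
The subspace $\langle 1,t^2,\dots,t^{2s-2}\rangle\subset E$ shows that $U'+tU'$ has dimension $2s$ in general. So $\cN$ is a bundle of weight 1 and rank $n-2s$.

\begin{prop}\label{elm.prop}
With this notation,
$$
\bP^E/G\bire \grass(r-s,\cN)/\PGL(U').
\eqno{(\ref{elm.prop}.1)}
$$
\end{prop}

Proof. Set $D:=(f=0)\subset \A^1\subset\p^1$ and
$$
\cF:=\bigl(U'\otimes \cO_{\p^1}(a+1)\bigr)\oplus \cO_{\p^1}(a)^{r-s}.
$$
This bundle has rank $r$ and degree $n$. Let $H$ be the scheme of maps $\phi:U^*\otimes \cO_{\p^1}\to \cF$ whose determinant has divisor $D$. It is nonempty, as shown by a diagonal matrix over $\bar k$. The groups $\GL(U)$ and $\aut(\cF)$ act on $H$, and the actions commute.

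Since $D$ is \'etale, the cokernels of $\phi$ and of its transpose are invertible $\cO_D$-modules. Let $R$ be the variety of invertible quotients of $\cF|_D$. The variety of invertible quotients of $U\otimes\cO_D$ is $\bP^E$. We get morphisms
$$
\bP^E\leftarrow H\to R.
$$
Their images are the loci where the kernel of the quotient map on $\p^1$ is isomorphic to $\cF^*$, respectively to $\cO_{\p^1}^r$. These 2 bundles are rigid. Hence the images are open, and $H$ is a torsor over them under $\aut(\cF)$, respectively $\GL(U)$. Therefore
$$
\bP^E/G\bire R/\aut(\cF).
$$

Trivialize $\cO_{\p^1}(1)$ over $\A^1$. A general point of $R$ consists of a point of $(\bP')^E$, and $r-s$ vectors in the fiber of $\cL$ over it. The kernel of $\aut(\cF)\to \GL(U')$ acts on these vectors by $\GL_{r-s}$, and by adding elements of $U'+tU'$. The quotient by this kernel is $\grass(r-s,\cN)$. \qed

\subsection*{Proof of Theorem~\ref{conf.thm}}{\ }

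Since $G$ is transitive on $F_i$, in the first 2 cases we may fix a flag, and study the action of its stabilizer on $J_m^E$. Choose a basis of $U$ with $U_1=\langle x_0\rangle$ and $U_2=\langle x_0,x_1\rangle$, and work in the chart $x_0=1$.

\begin{say}[Proof of (\ref{conf.thm}.1)]
The stabilizer is the affine group of $\A^{r-1}$. A point of $(\A^{r-1})^E$ is a sequence $e_1,\dots,e_{r-1}\in E$. Since $n\geq r$, the elements $1,e_1,\dots,e_{r-1}$ are linearly independent in general. This open set is a Zariski locally trivial torsor over $\grass(r-1,E/k)$ under the affine group.

Thus the action on $J_m^E$ is generically free, and the quotient is birational to $\grass(r-1,E/k)\times T^E$, where $T$ is the fiber of $J_m\to \bP$ over the origin. Both factors are rational. \qed
\end{say}

\begin{say}[Proof of (\ref{conf.thm}.2)]
Set $\ell:=mn$, and let $V_\ell$ be the space of polynomials in $x_1$ of degree $<\ell$. By the Chinese remainder theorem, a general union of $n$ jets can be written uniquely as
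$$
\textstyle\prod_i(x_1-\theta_i)^m=0,\quad x_j=\phi_j(x_1)\quad (2\leq j\leq r-1),\qtq{where}\phi_j\in V_\ell.
$$
The group $S_n$ permutes the $\theta_i$ and fixes the $\phi_j$. So $J_m^E\bire E\times V_\ell^{r-2}$.

The stabilizer of the flag maps onto the affine group of the $x_1$-axis. The kernel acts on the $\phi_j$ by $\GL_{r-2}$, and by adding elements of $V_2$. It acts freely where $1,x_1,\phi_2,\dots,\phi_{r-1}$ are linearly independent, which is the general case since $\ell\geq r$. The quotient is
$$
E\times \grass(r-2,V_\ell/V_2).
$$
The affine group of the line acts linearly on $V_\ell/V_2$. Since $n\geq 2$, it acts freely on $E\setminus k$, with quotient $\p(E/k)$. So the whole action is generically free, and the quotient is birational to the Grassmann bundle of a vector bundle on $\p^{n-2}$. \qed
\end{say}

\begin{say}[Proof of (\ref{conf.thm}.3)]
The action is generically free by (\ref{free.lem}.1).

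Assume first that $E$ is a field. Then it has a generator, and Proposition~\ref{elm.prop} applies with $s=1$ or $s=2$. If $s=1$, then $\bP'$ is a point, and the right hand side of (\ref{elm.prop}.1) is a Grassmannian.

If $s=2$, then $r$ is odd. We use Lemmas~\ref{weight.lem} and~\ref{exch.lem} for the group $G':=\PGL(U')$. By (\ref{weight.lem}.3), there is an equivariant, generically surjective map
$$
\cN\map (U')^{\oplus (r-3)/2}.
$$
Its kernel $\cN_0$ has weight 1 and rank $n-r-1\geq 2$. A general $(r-2)$-dimensional subspace of $\cN$ meets $\cN_0$ in a line $\Lambda$. So $\grass(r-2,\cN)$ is equivariantly birational to the bundle $\grass(r-3,\cN/\Lambda)$ over $\p(\cN_0)$. Since $\Lambda$ has weight 1 and rank 1, we have $\alpha_{\p(\cN_0)}=0$. By (\ref{weight.lem}.2) and (\ref{exch.lem}.2),
$$
\bP^E/G\bire \p(\cN_0)/G'\times \p^*\bire \bigl((\bP')^E\times \p(U')\bigr)/G'\times \p^*.
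$$
This is rational by (\ref{conf.thm}.1).

Next let $E=E'\times E''$, with degrees $n'>r$ and $n''>0$. The generic fiber of
$$
\bP^E/G\map \bP^{E'}/G
$$
is the Weil restriction along $E''$ of a Severi--Brauer variety $B$. The dual $B^\vee$ is the generic fiber of $(\bP^{E'}\times F_1)/G\map \bP^{E'}/G$. By (\ref{conf.thm}.1), we are done if this Weil restriction is birational to $B^\vee\times \p^*$. This holds in 2 situations.
\begin{enumerate}
\item[(a)] If $r\nmid n'$, since then $B$ is trivial by (\ref{weight.lem}.4).
\item[(b)] If $E''$ is a field and $n''<r$, by (\ref{sb.lem}.2--3).
\end{enumerate}

If $E$ is not a field, take $E''$ to be a field factor of smallest degree. Then $n'\geq n/2>r$. If (a) fails, then $r\mid n'$, hence $r\nmid n''$. So either (b) holds, or $n''>r$ and (a) holds with $E'$ and $E''$ interchanged. \qed
\end{say}

\end{document}
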